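\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lcl}[1]{L^{\mathrm{cl}}_{#1,1}}
\DeclareMathOperator{\tr}{tr}

\title{An elementary proof of the Lieb-Thirring inequality\\
for geometrically induced bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the
Exner-Linde-Weidl bound on the eigenvalue moments of a locally
perturbed wave guide, for all exponents $\sigma\ge1/2$ and with the
same constants. No Lieb-Thirring inequality is assumed. At
$\sigma=3/2$, where the known route passes through matrix scattering
theory or iterated commutation, it suffices to add two squares and
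integrate.
\end{abstract}

\section{Introduction}

A particle confined to a thin channel, such as an electron in a
quantum wire, is commonly modelled by the Laplacian in an infinite
tube. A straight tube with Dirichlet walls has no bound states.
Widening it in one place, or inserting a piece of Neumann boundary,
may produce eigenvalues below the continuous spectrum. For weak
perturbations their asymptotics is well understood, see e.g.\
\cite{BGRS,DE}.

Bounds valid for perturbations of any size were obtained by Exner and
Weidl \cite{EW} for potentials, and by Exner, Linde and Weidl
\cite{ELW} for changes of the shape and of the boundary conditions.
The theorem of \cite{ELW} estimates the Riesz means of the binding
energies by the eigenvalues of the cross-sections. Its proof compares
the wave guide with a Schr\"odinger operator on the line whose
potential is operator-valued. The analytic work is then done by the
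inequalities of Laptev and Weidl \cite{LW} and of Hundertmark, Laptev
and Weidl \cite{HLW}.

Here we prove the theorem without these inputs. We use only the
min-max principle, integration by parts, the Fourier transform and
Bessel's inequality. The main simplification is the calculation in
Sec.~\ref{s32}, which replaces the theorem of Laptev and Weidl. The
entire proof is in Sec.~\ref{sProof}; its relation to earlier arguments
is explained in Sec.~\ref{sDisc}.

\section{Preliminaries on Lieb-Thirring inequalities}

Let $\G$ be a separable complex Hilbert space with scalar product
$\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. We write $\|\cdot\|$
for the norm of $L^2(\R,\G)$, $|\cdot|_2$ for the Hilbert-Schmidt norm,
and $x_\pm=(|x|\pm x)/2$. By a \emph{potential} we mean a measurable
function $W$ on $\R$ whose values are non-negative compact operators
on $\G$. The operator-valued version of the Lieb-Thirring inequality
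\cite{LT} reads, for $\sigma\ge1/2$,
\begin{equation}\label{LT}
\tr\Big(-\frac{\mathrm d^2}{\mathrm d\xi^2}-W\Big)_-^\sigma
\le r(\sigma,1)\,\Lcl{\sigma}\int_\R\tr W^{\sigma+1/2}\dd\xi,
\qquad
\Lcl{\sigma}=\frac{\Gamma(\sigma+1)}{2\sqrt\pi\,\Gamma(\sigma+\frac32)}.
\end{equation}
In particular, $\Lcl{1/2}=1/4$ and $\Lcl{3/2}=3/16$. The values of
$r(\sigma,1)$ used in \cite{ELW} are
\begin{equation}\label{r}
r_\sigma:=2\quad\text{for}\quad \tfrac12\le\sigma<\tfrac32,
\qquad\qquad r_\sigma:=1\quad\text{for}\quad\sigma\ge\tfrac32,
\end{equation}
see \cite{HLW} and \cite{LW,BL}, respectively. The optimal constants
inside the interval $(1/2,3/2)$ were found recently: by Read and Schulz
\cite{RS} for $\sigma=1$, and in the preprints \cite{OA1,OA2} for the
whole interval and finite-dimensional $\G$.

We use none of these results. Instead we shall prove the following
statement about finitely many trial functions.

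\begin{Proposition}\label{Prop}
Let $W$ be a potential, let $u_1,\dots,u_N\in H^1(\R,\G)$ be
orthonormal in $L^2(\R,\G)$, and let $\kappa_1\ge\dots\ge\kappa_N>0$.
Suppose that for $n=1,\dots,N$
\begin{equation}\label{hyp}
\|f'\|^2+\kappa_n^2\|f\|^2\le\int_\R\langle f,Wf\rangle\dd\xi
\quad\text{for all}\quad f\in E_n:=\mathrm{span}\{u_1,\dots,u_n\}.
\end{equation}
Then for every $\sigma\ge1/2$
\begin{equation}\label{concl}
\sum_{j=1}^N\kappa_j^{2\sigma}\le
r_\sigma\,\Lcl{\sigma}\int_\R\tr W^{\sigma+1/2}\dd\xi .
\end{equation}
\end{Proposition}

Taking eigenfunctions for the $u_j$, one recovers \eqref{LT} with the
constants \eqref{r}.

\section{Statement of the result}

We keep the setting of \cite{ELW}. Points of $\R^d$, $d\ge2$, are
written as $(\xi,\eta)\in\R\times\R^{d-1}$. Let $\Omega\subset\R^d$ be
open, with non-empty and uniformly bounded cross-sections
$\omega(\xi)=\{\eta:(\xi,\eta)\in\Omega\}$ which equal a fixed set
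$\omega_0$ for large $|\xi|$. The Neumann condition is placed on a set
$\Gamma\subset\overline\Omega$ with sections
$\gamma(\xi)=\{\eta:(\xi,\eta)\in\Gamma\}$. We require that
$\Omega\setminus\Gamma$ be open and that
$P_\Gamma=\bigcup_\xi\gamma(\xi)$ be a null set in $\R^{d-1}$.

Let $M$ consist of the smooth functions on $\Omega\setminus\Gamma$
which are square integrable together with their gradient, and which
vanish near $\partial\Omega\setminus\Gamma$ and for large $|\xi|$. The
operator $-\Delta^\Omega_\Gamma$ is generated by the closure of the
Dirichlet integral on $M$. The transverse operators
$-\Delta^{\omega(\xi)}_{\gamma(\xi)}$ are defined in the same way. With
$\lambda$ the lowest Dirichlet eigenvalue of $\omega_0$, we put
\[
H:=-\Delta^\Omega_\Gamma-\lambda .
\]

\begin{Theorem}[Exner, Linde, Weidl]\label{Thm}
Let $\sigma\ge1/2$. Assume that for almost every $\xi$ the spectrum of
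$-\Delta^{\omega(\xi)}_{\gamma(\xi)}$ below $\lambda$ consists of
finitely many eigenvalues $\lambda_j(\xi)$, counted with multiplicity
and measurable in $\xi$, and that
\[
I_\sigma:=\int_\R\sum_j\big(\lambda_j(\xi)-\lambda\big)_-^{\sigma+1/2}\dd\xi
<\infty .
\]
Then $H$ has discrete negative spectrum, and
\begin{equation}\label{main}
\tr H_-^\sigma\le r_\sigma\,\Lcl{\sigma}\,I_\sigma .
\end{equation}
Moreover, $r_\sigma$ may be replaced by any constant $r(\sigma,1)$ for
which \eqref{LT} is valid.
\end{Theorem}

\section{Examples}

Two cases from \cite{ELW} show what the theorem says at the exponents
$3/2$ and $1/2$. In both of them $\omega_0=(0,1)$ and $\lambda=\pi^2$.

\subsection{A Neumann window}

Take $\Omega=\R\times(0,1)$ and $\Gamma=[0,\alpha]\times\{1\}$. Along
the window the only transverse eigenvalue below $\pi^2$ is $\pi^2/4$.
Hence
\[
\tr H_-^{3/2}\le\frac3{16}\,\alpha\Big(\frac{3\pi^2}4\Big)^2 .
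\]

\subsection{A bulge}

Take $\Gamma=\emptyset$ and $\Omega=\{0<\eta<1+g(\xi)\}$, where $g$ is
continuous and compactly supported with $0\le g<1$. Only the eigenvalue
$\pi^2(1+g(\xi))^{-2}$ contributes, so
\[
\tr H_-^{1/2}\le\frac{\pi^2}2\int_\R\big(1-(1+g(\xi))^{-2}\big)\dd\xi .
\]

\section{Discussion of the proof}\label{sDisc}

\subsection{The exponent $3/2$}

Laptev and Weidl \cite{LW} obtain the constant $3/16$ from trace
formulae for the scattering problem with a matrix potential. Benguria
and Loss \cite{BL} simplified this by removing the eigenvalues
successively, each time with a solution of a matrix Riccati equation.
Both proofs treat smooth, compactly supported matrix potentials, and an
approximation is needed to reach the potentials that arise from a wave
guide. The argument of Sec.~\ref{s32} solves no differential equation,
treats all eigenvalues at once, and applies directly to a measurable
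operator-valued $W$.

We have not seen this argument elsewhere, but it has close relatives.
Read and Schulz \cite{RS} complete a square with the help of the
cumulative Gram matrix of an orthonormal family in order to settle
$\sigma=1$; they extend a one-function argument from \cite{BL2}. The
preprints \cite{OA1,OA2} treat $1/2<\sigma<3/2$ by means of a matrix
path joining $\pm\mathrm{diag}(\kappa_j)$, whose existence comes from a
topological continuation argument. Our observation is that at
$\sigma=3/2$ the cumulative Gram matrix, with weights $2\kappa_j$, is
itself a suitable path, and that the remaining term is an exact
derivative. The weights are those of the classical formula
$W=4\sum_j\kappa_ju_j^2$ for reflectionless potentials \cite{GGKM}.

\subsection{The other exponents}

For $\sigma=1/2$ we claim no new idea. Sec.~\ref{s12} is the
monotonicity argument of Hundertmark, Lieb and Thomas \cite{HLT}, with
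the Cauchy averaging of \cite{HLW}. We recast it as an induction on
trial vectors, so that the Birman-Schwinger principle and the
majorization of compact operators are not needed. The passage to larger
exponents in Sec.~\ref{sAL} is due to Aizenman and Lieb \cite{AL}.

\subsection{The geometric step}

Regarding the transverse operator as a potential is the lifting idea of
\cite{LW}, used for wave guides in \cite{EW,ELW}. We apply it only to
finitely many smooth functions. This removes the enveloping cylinder,
the auxiliary operators and the comparison of their form domains in
\cite{ELW}. It also makes the measurability of the potential a
finite-dimensional matter. Neither the locality of the perturbation nor
the particular value of $\lambda$ plays any role.

\section{Proof of Theorem \ref{Thm}}\label{sProof}

We first deduce the theorem from Proposition~\ref{Prop}, and then prove
the proposition.

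\subsection{Reduction to the proposition}

Let $h$ be the quadratic form of $H$, and consider a finite-dimensional
subspace of $M$ on which $h$ is negative definite. Choose an
orthonormal basis $u_1,\dots,u_N$ of it with
$h[u_j,u_k]=-\kappa_j^2\delta_{jk}$ and
$\kappa_1\ge\dots\ge\kappa_N>0$. It suffices to show that
\begin{equation}\label{ritz}
\sum_{j=1}^N\kappa_j^{2\sigma}\le r_\sigma\,\Lcl{\sigma}\,I_\sigma .
\end{equation}
Indeed, $M$ is a form core. If the spectral subspace of $H$ for
$(-\infty,-\varepsilon)$ has dimension at least $N$, we can therefore
arrange that $\kappa_N^2>\varepsilon$, and \eqref{ritz} bounds $N$. So
the negative spectrum is discrete. Approximating the first $N$
eigenfunctions in the form norm by elements of $M$, we then obtain
\eqref{main} from \eqref{ritz}.

Extend each $f\in M$ by zero, and view it as a function of $\xi$ with
values in $\G=L^2(\R^{d-1})$. For $\eta\notin P_\Gamma$ the line
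$\R\times\{\eta\}$ misses $\Gamma$, so $f(\cdot,\eta)$ is smooth on all
of $\R$. As $P_\Gamma$ is a null set, $f\in H^1(\R,\G)$. For almost
every $\xi$ the slice $f(\xi)$ lies in the domain of the form $w_\xi$
of $-\Delta^{\omega(\xi)}_{\gamma(\xi)}-\lambda$, because
$\{\xi\}\times\partial\omega(\xi)\subset\partial\Omega$. By Fubini's
theorem,
\[
h[f]=\|f'\|^2+\int_\R w_\xi[f(\xi)]\dd\xi .
\]

On the span of $u_1(\xi),\dots,u_N(\xi)$ the form $-w_\xi$ is given by
a Hermitian matrix. Let $W(\xi)$ be its positive part, extended by zero
to the orthogonal complement of this span.\footnote{$W$ is measurable.
The Gram-Schmidt process, with dependent vectors skipped, gives an
orthonormal basis of the span whose coefficients are measurable in
$\xi$. The functions $w_\xi[u_j(\xi),u_k(\xi)]$ are measurable by
Fubini's theorem, and the positive part of a matrix depends
continuously on its entries.} The min-max principle gives
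\[
\int_\R\tr W^{\sigma+1/2}\dd\xi\le I_\sigma ,
\]
and for $f\in\mathrm{span}\{u_1,\dots,u_n\}$ we have
\[
\|f'\|^2-\int_\R\langle f,Wf\rangle\dd\xi\le h[f]\le-\kappa_n^2\|f\|^2 .
\]
This is \eqref{hyp}, so Proposition~\ref{Prop} yields \eqref{ritz}. The
same line shows that the $n$-th eigenvalue of
$-\mathrm d^2/\mathrm d\xi^2-W$ is at most $-\kappa_n^2$. Hence
\eqref{ritz} also holds with any constant admissible in \eqref{LT},
which is the last assertion of the theorem.

It remains to prove \eqref{concl}. In each case we may assume that its
right side is finite.

\subsection{The case $\sigma=3/2$}\label{s32}

Put $K=\mathrm{diag}(\kappa_1,\dots,\kappa_N)$, and let
$U(\xi):\mathbb C^N\to\G$ be the map with columns
$\sqrt{2\kappa_j}\,u_j(\xi)$. Define the Hermitian $N\times N$ matrices
\[
\rho=U^*U,\qquad B(\xi)=-K+\int_{-\infty}^\xi\rho(t)\dd t .
\]
Orthonormality says that $\int_\R\rho\dd\xi=2K$, so
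$B(\pm\infty)=\pm K$. Since $B'=\rho$ and $\rho'=(U')^*U+U^*U'$,
cyclicity of the trace gives
\begin{align*}
|U'+UB|_2^2&=|U'|_2^2+\tr\rho'B+\tr\rho B^2\\
&=|U'|_2^2-\tr\rho^2
 +\frac{\mathrm d}{\mathrm d\xi}\tr\Big(\rho B+\frac13B^3\Big),\\[1ex]
\Big|UU^*-\frac12W\Big|_2^2&=\tr\rho^2-\tr U^*WU+\frac14\tr W^2 .
\end{align*}
Add the two identities and integrate. The terms $\tr\rho^2$ cancel.
Functions in $H^1$ vanish at infinity, so $\rho(\pm\infty)=0$ and the
derivative contributes $\frac23\tr K^3$. Thus
\[
0\le\sum_j2\kappa_j\Big(\|u_j'\|^2-\int_\R\langle u_j,Wu_j\rangle\dd\xi\Big)
+\frac23\tr K^3+\frac14\int_\R\tr W^2\dd\xi .
\]
By \eqref{hyp} the sum is at most $-2\tr K^3$. Therefore
$\tr K^3\le\frac3{16}\int_\R\tr W^2\dd\xi$, which is \eqref{concl}.

\subsection{The case $\sigma=1/2$}\label{s12}

For $\psi\in L^2(\R,\G)$ the function $W^{1/2}\psi$ is integrable.
Denote its Fourier transform by
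\[
\psi^\sharp(p)=\int_\R e^{-ip\xi}\,W(\xi)^{1/2}\psi(\xi)\dd\xi .
\]
Let $\psi_1,\dots,\psi_n$ be orthonormal. Applying Bessel's inequality
to the functions $e^{ip\xi}W^{1/2}e_k$, and summing over an orthonormal
basis $(e_k)$ of $\G$, we get
\begin{equation}\label{bessel}
\sum_{j=1}^n|\psi_j^\sharp(p)|^2\le\int_\R\tr W\dd\xi
\quad\text{for all}\quad p\in\R .
\end{equation}
Let $\mathrm dm_\kappa=\kappa\dd p/(\pi(p^2+\kappa^2))$ be the Cauchy
probability measure, with $m_0=\delta_0$. Its Fourier transform is
$e^{-\kappa|\xi|}$, so $m_a*m_b=m_{a+b}$. We show by induction that for
each $n\le N$ there are orthonormal $\psi_1,\dots,\psi_n$ with
\begin{equation}\label{ind}
\int_\R\sum_{j=1}^n|\psi_j^\sharp|^2\dd m_{\kappa_n}
\ge2(\kappa_1+\dots+\kappa_n).
\end{equation}
For $n=N$, this and \eqref{bessel} give
$\sum_j\kappa_j\le\frac12\int_\R\tr W\dd\xi$, which is \eqref{concl}.

If $n>1$, take $\psi_1,\dots,\psi_{n-1}$ from the previous step. The
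measure $m_{\kappa_{n-1}}=m_{\kappa_{n-1}-\kappa_n}*m_{\kappa_n}$ is an
average of translates of $m_{\kappa_n}$. Hence for some $q\in\R$
\[
\int_\R\sum_{j<n}|\psi_j^\sharp(p+q)|^2\dd m_{\kappa_n}(p)
\ge2(\kappa_1+\dots+\kappa_{n-1}).
\]
Multiplying all the $\psi_j$ by $e^{-iq\xi}$, we may assume that $q=0$.

By \eqref{hyp} the map $f\mapsto W^{1/2}f$ is injective on $E_n$. It
takes values in $L^2(\R,\G)$, since functions in $H^1$ are bounded. So
there is an $f\in E_n$ for which $\psi_n:=W^{1/2}f$ is a unit vector
orthogonal to $\psi_1,\dots,\psi_{n-1}$, and \eqref{hyp} becomes
$\|f'\|^2+\kappa_n^2\|f\|^2\le1$. Both $\hat f$ and $W^{1/2}\psi_n$ are
integrable, so Parseval's formula and the Cauchy-Schwarz inequality
give
\begin{align*}
1=\Big|\int_\R\langle f,W^{1/2}\psi_n\rangle\dd\xi\Big|^2
&\le\int_\R(p^2+\kappa_n^2)|\hat f|^2\,\frac{\mathrm dp}{2\pi}\,
\int_\R\frac{|\psi_n^\sharp|^2}{p^2+\kappa_n^2}\,\frac{\mathrm dp}{2\pi}\\
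&\le\frac1{2\kappa_n}\int_\R|\psi_n^\sharp|^2\dd m_{\kappa_n}.
\end{align*}
Thus $\psi_n$ contributes at least $2\kappa_n$, and \eqref{ind}
follows.

\subsection{The remaining exponents}\label{sAL}

Put $s=1/2$ if $1/2<\sigma<3/2$, and $s=3/2$ if $\sigma>3/2$, so that
$r_s=r_\sigma$. For $\tau>0$, the $u_j$ with $\kappa_j^2>\tau$ satisfy
\eqref{hyp} with $\kappa_j^2-\tau$ and $(W-\tau)_+$ in place of
$\kappa_j^2$ and $W$. By what we have proved,
\[
\sum_j(\kappa_j^2-\tau)_+^{s}\le
r_s\,\Lcl{s}\int_\R\tr(W-\tau)_+^{s+1/2}\dd\xi .
\]
Integrate this against $\tau^{\sigma-s-1}\dd\tau$ over $(0,\infty)$.
With $\beta$ the beta function, the result is
\[
\beta(\sigma-s,s+1)\sum_j\kappa_j^{2\sigma}\le
r_s\,\Lcl{s}\,\beta(\sigma-s,s+\tfrac32)\int_\R\tr W^{\sigma+1/2}\dd\xi .
\]
Since $\beta(\sigma-s,s+\frac32)/\beta(\sigma-s,s+1)
=\Lcl{\sigma}/\Lcl{s}$, this is \eqref{concl}. Proposition~\ref{Prop},
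and with it Theorem~\ref{Thm}, is proved. \qed

\end{document}
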